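\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\re}{\Re e\,}
\newcommand{\im}{\Im m\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Zero transmission and trapped modes\\[6pt] in waveguides via standing waves}\\[14pt]
-- Claude. Autonomous unpublished manuscript --
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
Chesnel and Pagneux proved that a 2D monomode waveguide with a side branch, not necessarily symmetric, has zero transmission for infinitely many lengths of the branch. We give a short and complete proof of this theorem which uses no asymptotic expansion. At the end of the branch, we only ask the normal derivative to be constant. This relaxed problem has a real solution with no plane wave in the output channel, and the intermediate value theorem gives lengths for which the constant is zero. The same construction yields their second result, the existence of trapped modes in a truncated waveguide, provided that the waveguide has no trapped mode at the given wavenumber before truncation.\\

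\noindent\textbf{Key words.} Waveguides, zero transmission, trapped modes, standing waves, Dirichlet-to-Neumann operator.

\section{Introduction}

Consider an acoustic waveguide with two open channels, at a wavenumber $k$ for which only the plane wave propagates, and attach to it a branch closed by a lid at height $L$. Let $s_{12}(L)$ be the transmission coefficient. Chesnel and Pagneux \cite[Thm.~2.1]{ChPa} showed that $s_{12}(L)$ vanishes for an unbounded sequence of values of $L$, as soon as the three channels of the limit geometry $L=+\infty$ are coupled. They then used a waveguide with zero transmission as a mirror to construct \textit{trapped modes}, that is non zero solutions of finite energy \cite[Thm.~3.1]{ChPa}. Our goal is to simplify the proofs.

\medskip
The symmetric case had been treated in \cite{ChNP}. Without symmetry, the proof in \cite{ChPa} has four steps. The scattering matrix is expanded as $L\to+\infty$, with an error estimate for which the reader is sent to \cite{MaNP,ChNP}. The leading term is shown to be unitary. Its transmission coefficient is shown to describe a circle through the origin. Finally, an argument by contradiction on the phase of $s_{12}$ turns approximate zeros into exact ones. Later results on exact zero transmission \cite{ChNa,ChHN} also start from an expansion and conclude with the structure of the scattering matrix (see \cite{Ches} for an introduction to the subject). We are not aware of another proof of the theorem.

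\medskip
When evanescent modes are neglected, the result is classical in microwave circuit theory: a short circuit suitably placed in one arm of a lossless three-arm junction decouples the other two arms \cite[Chap.~9]{MoDP}. In that model, one can take a standing wave which is absent from one arm and close another arm where this wave already satisfies the boundary condition. We claim no novelty for this idea. The role of time reversal in the existence of exact transmission zeros is also well known \cite{Lee}. The difficulty is that the lid reflects the evanescent modes as well, and so modifies the standing wave.

\medskip
Our observation is that the elementary argument becomes exact if one first imposes the condition at the lid \textit{on the evanescent modes only}. The resulting problem is still real and still has three open channels. Unlike the original one, it does not oscillate with $L$: its scattering coefficients are continuous up to $L=+\infty$. This continuity is the only analytic fact that we need, and we prove it in full, even when the limit geometry has trapped modes. None of the four steps above is required.

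\medskip
For trapped modes, the mechanism is that of a Fabry-Perot cavity (see \cite{MaLu} and the references therein). As in \cite{ChPa}, we use the augmented scattering matrix \cite{KaNa,Naza}. The same standing wave then leaves two real equations for the two unknowns $k$, $L$, which we solve with the Poincar\'e-Miranda theorem. Topological arguments of this kind are familiar for bound states in the continuum \cite{Zhen,LuZh}. In this second part we need a uniqueness assumption which is not written in \cite[Thm.~3.1]{ChPa}, although the proof given there relies on it (see Remark \ref{RmkUnique}).

\medskip
Section \ref{SecZero} deals with zero transmission and Section \ref{SecTrapped} with trapped modes. After a brief conclusion, an Annex recalls the standard reduction to a bounded domain. The main result is Theorem \ref{ThmZero}, which is \cite[Thm.~2.1]{ChPa} with no additional assumption. Theorem \ref{ThmTrapped} is its counterpart for trapped modes.

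\section{Zero transmission}\label{SecZero}

\subsection{Setting}\label{ParSetting}

Fix $k\in(0;\pi)$ and $\ell\in(0;\pi/k)$. Let $\om_\infty\subset\R^2$ be a connected open set with Lipschitz boundary which, outside a compact set, is equal to
\[
\big(\R\times(0;1)\big)\cup\big((-\ell/2;\ell/2)\times[1;+\infty)\big).
\]
Choose $h>\max(1,\ell/2)$ such that $(-h;h)^2$ contains this compact set, and put $G:=\om_\infty\cap(-h;h)^2$. The rest of $\om_\infty$ consists of three half-strips, the channels $1$ (left), $2$ (right) and $3$ (top). Their widths are $\ell_1=\ell_2=1$, $\ell_3=\ell$, and their axial coordinates are respectively $t=-x$, $t=x$, $t=y$. For $L\in(h;+\infty]$, set $\om_L:=\om_\infty\cap\{y<L\}$. The segment $(-\ell/2;\ell/2)\times\{L\}$ is called the \textit{lid}. We study the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+k^2u&=&0&\mbox{ in }\om_L\\[3pt]
\partial_\nu u&=&0&\mbox{ on }\partial\om_L,
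\end{array}
\end{equation}
in the weak sense, $\nu$ being the outward normal.

In channel $j$, write $u=\sum_{n\ge0}u_{jn}(t)\,\varphi_{jn}$, where $(\varphi_{jn})_{n\ge0}$ is the orthonormal cosine basis of the cross section. The \textit{plane part} of $u$ is
\[
u_{j0}(t)=(2k)^{-1/2}\,(a_j\,e^{-ikt}+b_j\,e^{ikt}),
\]
and we call $a=(a_j)$, $b=(b_j)$ the ingoing and outgoing amplitudes. For $n\ge1$, we have $u_{jn}''=\beta_{jn}^2u_{jn}$ with $\beta_{jn}:=\sqrt{(n\pi/\ell_j)^2-k^2}>0$. Throughout this section, these components are required to decay in the unbounded channels.

For two solutions with amplitudes $(a,b)$ and $(a',b')$, Green's formula reads
\begin{equation}\label{Green}
\textstyle\sum_j a_j\,b'_j=\sum_j b_j\,a'_j.
\end{equation}
Since $\overline u$ has amplitudes $(\overline b,\overline a)$, this gives $|a|=|b|$. In particular, $a$ determines $b$. For $L<+\infty$, the transmission coefficient $s_{12}(L)$ is the value of $b_2$ when $(a_1,a_2)=(1,0)$. For $L=+\infty$, the scattering coefficients are defined by $b_j=\sum_{i=1}^3a_i\,s^\infty_{ij}$, and (\ref{Green}) shows that $s^\infty_{ij}=s^\infty_{ji}$.

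\subsection{Relaxing the condition on the lid}

We say that $u$ is a \textit{relaxed solution} in $\om_L$ if it satisfies all the above conditions, except that on the lid $\partial_\nu u$ is only required to be constant. In other words, we impose $u_{3n}'(L)=0$ for $n\ge1$ and leave the plane part $u_{30}$ free. A relaxed solution solves (\ref{Pb}) if and only if $u_{30}'(L)=0$. For $L=+\infty$, there is no lid and nothing is relaxed. Note that the real part of a relaxed solution is a relaxed solution.

\begin{lemma}\label{LemCont}
For all $L\in(h;+\infty]$ and $a\in\Cplx^3$, there is a relaxed solution with ingoing amplitudes $a$. Its outgoing amplitudes are uniquely determined, say $b_j=\sum_i a_i\,\sigma_{ij}(L)$. The functions $\sigma_{ij}$ are continuous on $(h;+\infty]$, and $\sigma_{ij}(+\infty)=s^\infty_{ij}$.
\end{lemma}

\begin{proof}
For $n\ge1$, the component $u_{jn}$ of a relaxed solution is a multiple of $e^{-\beta_{jn}t}$ in an unbounded channel, and of $\cosh(\beta_{3n}(L-t))$ below the lid. So set
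\[
\lambda_{j0}:=ik,\qquad \lambda_{1n}:=-\beta_{1n},\qquad\lambda_{2n}:=-\beta_{2n},\qquad\lambda_{3n}:=-\beta_{3n}\tanh(\beta_{3n}(L-h))\qquad(n\ge1).
\]
At $t=h$, we have $u_{jn}'=\lambda_{jn}u_{jn}$ for $n\ge1$ and $u_{j0}'=\lambda_{j0}u_{j0}+c\,a_j$, where $c:=-i\sqrt{2k}\,e^{-ikh}$. Hence (see the Annex) relaxed solutions with ingoing amplitudes $a$ correspond, by restriction to $G$, to the solutions $u\in\mH^1(G)$ of $B_Lu=f$, where
\begin{equation}\label{DefB}
(B_Lu,v):=\int_G(\nabla u\cdot\nabla\overline v-k^2u\overline v)-\sum_{j,n}\lambda_{jn}\,u_{jn}(h)\,\overline{v_{jn}(h)},\qquad (f,v):=c\sum_ja_j\,\overline{v_{j0}(h)}.
\end{equation}
Here $(\cdot,\cdot)$ is the inner product of $\mH^1(G)$. Since $\re\lambda_{jn}\le0$, the operator $B_L$ is coercive up to a compact term, so it is Fredholm of index zero.

\medskip
\noindent\textit{Existence and uniqueness.} We have $\im(B_Lv,v)=-k\sum_j|v_{j0}(h)|^2$. Thus the three numbers $v_{j0}(h)$ vanish when $v$ belongs to $\ker B_L$ or to $\ker B_L^*$. On such functions $B_L$ and $B_L^*$ agree, so the two kernels are the same space $N_L$. Therefore the range of $B_L$ is $N_L^\perp$, which contains $f$. This gives a solution $u$. The numbers $u_{j0}(h)$, and so the $b_j$, do not depend on its choice.

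\medskip
\noindent\textit{Continuity.} Fix $L_0\in(h;+\infty]$. Let $P$ be the orthogonal projection onto $N_{L_0}^\perp$ and set $D:=B_L-B_{L_0}$. Only the $\lambda_{3n}$, $n\ge1$, depend on $L$, and they are all real and decreasing in $L$. Hence $D$ is selfadjoint and semidefinite. Moreover $\|D\|\to0$ as $L\to L_0$, because $\tanh(\beta_{3n}(L-h))$ converges uniformly in $n$. Let $B_Lu=f$ and $B_{L_0}u_0=f$. Then $Du=B_{L_0}(u_0-u)$ belongs to $N_{L_0}^\perp$, and since $D$ is semidefinite,
\[
\|Du\|^2\le\|D\|\,|(Du,u)|=\|D\|\,|(Du,Pu)|\le\|D\|\,\|Du\|\,\|Pu\|.
\]
As $B_{L_0}$ is an isomorphism of $N_{L_0}^\perp$, there is a constant $C$ independent of $L$ such that
\[
\|Pu-Pu_0\|\le C\,\|B_{L_0}(u-u_0)\|=C\,\|Du\|\le C\,\|D\|\,\|Pu\|.
\]
Once $C\|D\|\le1/2$, this gives $\|Pu\|\le2\|Pu_0\|$, and so $Pu\to Pu_0$ as $L\to L_0$. Since $P$ does not change the numbers $u_{j0}(h)$, the outgoing amplitudes converge.
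\end{proof}

\subsection{Zero transmission}

\begin{theorem}\label{ThmZero}
Suppose that $s_{12}^\infty\,s_{13}^\infty\,s_{23}^\infty\ne0$. Then $s_{12}(L)=0$ for an unbounded sequence of values of $L$. More precisely, there is $L_\star\in\R$ such that, for every large integer $m$, $s_{12}$ vanishes at some $L_m=L_\star+m\pi/k+o(1)$.
\end{theorem}

\begin{proof}
Let $v^L$ be a relaxed solution with ingoing amplitudes
\[
(\sigma_{32}(L),\,0,\,-\sigma_{12}(L)).
\]
Its outgoing amplitude in channel 2 is $\sigma_{32}\sigma_{12}-\sigma_{12}\sigma_{32}=0$, so it has no plane part in that channel. For $L=+\infty$, its plane parts in channels 1 and 3 are not zero, because $s^\infty_{32}\,s^\infty_{12}\ne0$. Fix $\mu\in\Cplx$ such that the same is true of $\re(\mu v^\infty)$. This excludes at most two lines of values of $\mu$.

The standing wave $w^L:=\re(\mu v^L)$ is a relaxed solution with no plane part in channel 2. By Lemma \ref{LemCont}, its amplitudes are continuous on $(h;+\infty]$. So on some interval $[L';+\infty]$, its plane parts in channels 1 and 3 are not zero. Being real, they can be written
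\[
w^L_{j0}(t)=\rho_j(L)\cos(kt-\theta_j(L)),\qquad j=1,3,
\]
with $\rho_j>0$ and $\theta_j$ continuous on $[L';+\infty]$, hence bounded. By the intermediate value theorem, for every large $m$ there is $L_m>L'$ such that
\[
kL_m-\theta_3(L_m)=m\pi.
\]
For $L=L_m$, the derivative of $w^L_{30}$ vanishes at the lid, so $w^L$ solves Problem (\ref{Pb}). Its amplitudes satisfy $a_1\ne0$ and $a_2=b_2=0$. This means that $s_{12}(L_m)=0$. The last assertion holds with $L_\star:=\theta_3(+\infty)/k$.
\end{proof}

\section{Trapped modes}\label{SecTrapped}

\subsection{Augmented scattering matrix}

Let $\Om_\infty$ be a connected open set with Lipschitz boundary, equal to $\R\times(0;1)$ outside a compact subset of $\{|x|<h\}$. Its transmission coefficient $s_{12}=s_{21}$ is defined as in \S\ref{ParSetting}. For $L\in(h;+\infty]$, set $\Om_L:=\Om_\infty\cap\{x<L\}$ (our $L$ is the $H+\mathcal{L}$ of \cite{ChPa}). The lid is now $\{L\}\times(0;1)$. A trapped mode is a non zero solution $u\in\mH^1(\Om_L)$ of Problem (\ref{Pb}) set in $\Om_L$.

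From now on, the component on $\cos(\pi y)$ is allowed to grow in the left channel. With $\beta:=\sqrt{\pi^2-k^2}$, introduce the waves
\[
W_1^\pm:=\frac{e^{\mp ikx}}{\sqrt{2k}},\quad W_2^\pm:=\frac{e^{-\beta x}\mp ie^{\beta x}}{\sqrt{2\beta}}\cos(\pi y)\quad\mbox{for }x<-h,\qquad W_3^\pm:=\frac{e^{\pm ikx}}{\sqrt{2k}}\quad\mbox{for }x>h.
\]
A solution has three distinguished components $a_jW_j^-+b_jW_j^+$, which we call its modes $1$, $2$, $3$. All its other components must decay in the unbounded channels. For each $j$, we have $W_j^-=\overline{W_j^+}$, and the integral of $W_j^-\partial_tW_j^+-W_j^+\partial_tW_j^-$ over a cross section is equal to $i$. So (\ref{Green}) and the identity $|a|=|b|$ remain true. Consequently, the augmented scattering matrix of $\Om_\infty$ \cite{KaNa,Naza}, defined by $b_j=\sum_ia_i\,S^\infty_{ij}$, is symmetric and unitary. Following \cite{ChPa}, set
\[
Z_{22}(k):=S^\infty_{22}+\frac{S^\infty_{23}\,\overline{S^\infty_{33}}\,S^\infty_{32}}{1-|S^\infty_{33}|^2}.
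\]
We fix $k_0\in(0;\pi)$ and make the following assumptions.
\begin{itemize}
\item[(A)] At $k=k_0$, we have $s_{12}=0$ and $S^\infty_{12}\,S^\infty_{13}\,S^\infty_{23}\ne0$, and $k\mapsto\im Z_{22}(k)$ changes sign.
\item[(U)] At $k=k_0$, there is no trapped mode in $\Om_\infty$.
\end{itemize}
Relaxed solutions in $\Om_L$ are defined as before, by asking $\partial_\nu u$ to be constant on the lid.

\begin{lemma}\label{LemContAug}
Suppose that (U) holds. For $(k,L)$ near $(k_0,+\infty)$ and $a\in\Cplx^3$, there is a unique relaxed solution in $\Om_L$ with ingoing amplitudes $a$. It satisfies $b_j=\sum_ia_i\,\Sigma_{ij}(k,L)$, where the $\Sigma_{ij}$ are continuous and $\Sigma_{ij}(k,+\infty)=S^\infty_{ij}(k)$.
\end{lemma}

\begin{proof}
Use (\ref{DefB}) in $G:=\Om_\infty\cap\{|x|<h\}$, with two channels, the right one carrying the lid. For mode 2, take as coefficient $\lambda$ the value of $\partial_tW_2^+/W_2^+$ at $t=h$, so that $a_2$ enters $f$ in the same way as $a_1$ and $a_3$. This is a modification of rank one. Hence the operator is still Fredholm of index zero, and it is continuous in norm with respect to $(k,L)$. At $(k_0,+\infty)$, an element of its kernel has $a=0$, hence $b=0$, and so vanishes by (U). Therefore the operator is invertible near this point, and its inverse is continuous in $(k,L)$.
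\end{proof}

\subsection{Solutions with no plane wave in the left channel}

The next lemma translates Assumption (A).

\begin{lemma}\label{LemZeta}
Suppose that (A) and (U) hold. For $k$ near $k_0$, the solutions in $\Om_\infty$ such that $a_1=b_1=0$ satisfy $b_2=\zeta(k)\,a_2$, where $\zeta(k)$ is a positive multiple of $Z_{22}(k)$. Moreover $\zeta(k_0)=-1$.
\end{lemma}

\begin{proof}
We omit the superscript $\infty$. From $0=a_2S_{21}+a_3S_{31}$ and $b_2=a_2S_{22}+a_3S_{32}$, we get $b_2=\zeta a_2$ with $\zeta:=S_{22}-S_{21}S_{32}/S_{31}$. The last two rows of $(S_{ij})$ are orthonormal, so
\[
(1-|S_{33}|^2)\,Z_{22}=S_{22}\,(|S_{31}|^2+|S_{32}|^2)-(S_{21}\overline{S_{31}}+S_{22}\overline{S_{32}})\,S_{32}=|S_{31}|^2\,\zeta.
\]
At $k_0$, we have $s_{21}=0$. So the usual scattering solution for a wave coming from the right satisfies $a_1=b_1=0$ and $a_3=1$, whence $a_2=-S_{31}/S_{21}\ne0$. As it does not grow, $b_2=-a_2$. Thus $\zeta(k_0)=-1$.
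\end{proof}

\subsection{Existence of trapped modes}

We use the Poincar\'e-Miranda theorem \cite{Kulp} in the following form. Let $F_1$, $F_2$ be continuous real functions on a closed rectangle. If $F_1$ is negative on one side and positive on the opposite side, and if the same holds for $F_2$ on the other two sides, then $F_1$ and $F_2$ have a common zero.

\begin{theorem}\label{ThmTrapped}
Suppose that (A) and (U) hold. Then there are sequences $L_m\to+\infty$ and $k_m\to k_0$ such that $\Om_{L_m}$ has a trapped mode at the wavenumber $k_m$.
\end{theorem}

\begin{proof}
The relaxed solution $v$ with ingoing amplitudes $(0,\Sigma_{31},-\Sigma_{21})$ has no mode 1. As in the proof of Theorem \ref{ThmZero}, fix $\mu$ such that the modes 2 and 3 of $w:=\re(\mu v)$ are not zero for $(k,L)$ near $(k_0,+\infty)$. These modes read
\[
\alpha W_2^-+\overline{\alpha}\,W_2^+=\sqrt{2/\beta}\,\big(e^{-\beta x}\,\re\alpha-e^{\beta x}\,\im\alpha\big)\cos(\pi y)\qquad\mbox{and}\qquad\rho\cos(kx-\theta),
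\]
where $\alpha\ne0$, $\rho>0$ and $\theta$ are continuous functions of $(k,L)$, with $|\theta|<M$ for some constant $M$. Thus $w$ is a trapped mode in $\Om_L$ as soon as
\begin{equation}\label{System}
\re\alpha(k,L)=0\qquad\mbox{and}\qquad kL-\theta(k,L)\in\pi\mathbb{Z}.
\end{equation}
For $L=+\infty$, Lemma \ref{LemZeta} gives $\overline\alpha/\alpha=\zeta$. Hence $\im Z_{22}$ has the sign of $-\re\alpha\;\im\alpha$, and $\im\alpha\ne0$ at $k_0$. By (A), $\re\alpha(\cdot,+\infty)$ changes sign at $k_0$. So, given a small $\eps>0$, there are $k_-$, $k_+$ within $\eps$ of $k_0$ such that $\pm\re\alpha(k_\pm,L)>0$ for $L=+\infty$, and therefore for all large $L$.

For $k$ between $k_-$ and $k_+$ and $\tau\in[-M;M]$, put $L:=(m\pi+\tau)/k$. For every large integer $m$, the Poincar\'e-Miranda theorem applies to
\[
F_1(k,\tau):=\re\alpha(k,L),\qquad F_2(k,\tau):=\tau-\theta(k,L).
\]
It gives a solution of (\ref{System}) with $|k-k_0|\le\eps$ and $|kL-m\pi|\le M$. Since $\eps$ can be taken arbitrarily small and $m$ arbitrarily large, the theorem follows.
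\end{proof}

\begin{remark}\label{RmkUnique}
Only (A) appears in the statement of \cite[Thm.~3.1]{ChPa}. Given (A), condition (U) says exactly that the solutions which define $(S^\infty_{ij})$ at $k_0$ are unique. Indeed, a trapped mode has $a_1=a_3=0$ and $0=b_3=a_2S^\infty_{23}$, so that $a=0$. The proof in \cite{ChPa} uses this condition implicitly. Its error estimate is modelled on the one of \cite{ChNP}, which is established when the limit geometry has no trapped mode, and it takes for granted a continuous dependence on $k$ which we derive from (U). We do not prove Theorem \ref{ThmTrapped} without (U), and we do not know whether it holds in that case. No such restriction is made in Theorem \ref{ThmZero}.
\end{remark}

\section{Conclusion}

The length $L$ acts in two ways: through the evanescent modes, whose effect converges as $L\to+\infty$, and through the phase $kL$ of the plane wave, which does not. Relaxing the condition on the lid separates the two. For a real solution, restoring this condition is one real equation. This explains why one parameter is enough to obtain zero transmission without symmetry. A trapped mode requires a second real equation, and so a second parameter. It would be interesting to decide whether (U) can be removed from Theorem \ref{ThmTrapped}.

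\section{Annex: reduction to a bounded domain}

For completeness, we justify (\ref{DefB}), which is the usual Dirichlet-to-Neumann formulation (see e.g. \cite{Gold}). Near each section $t=h$, the set $G$ is a rectangle $h-\delta<t<h$. Summing the one-dimensional inequalities $(1+n)|g(h)|^2\le C\int_{h-\delta}^h(|g'|^2+(1+n)^2|g|^2)\,dt$ for $g=u_{jn}$, we get
\begin{equation}\label{Trace}
\sum_{j,n}(1+n)\,|u_{jn}(h)|^2\le C\,\|u\|^2_{\mH^1(G)}.
\end{equation}
So $B_L$ is bounded, and replacing the $\lambda_{jn}$ by other numbers $\tilde\lambda_{jn}$ changes it in norm by at most $C\sup_{j,n}|\lambda_{jn}-\tilde\lambda_{jn}|/(1+n)$. Each function $\lambda_{jn}/(1+n)$ is continuous in $(k,L)$, including at $L=+\infty$, and these functions tend to $-\pi/\ell_j$ locally uniformly as $n\to+\infty$. They are therefore equicontinuous, which gives the continuity in norm used in Lemmas \ref{LemCont} and \ref{LemContAug}.

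By Green's formula in $G$, the restriction of a relaxed solution satisfies $B_Lu=f$. Conversely, let $B_Lu=f$. Extend $u_{j0}$ to $t>h$ by the plane part with ingoing amplitude $a_j$ and value $u_{j0}(h)$ at $h$. For $n\ge1$, extend $u_{jn}$ by the multiple of $e^{-\beta_{jn}t}$, or of $\cosh(\beta_{3n}(L-t))$, with value $u_{jn}(h)$ at $h$. Integrating along the channel, we find
\[
\int(|u_{jn}'|^2+\beta_{jn}^2|u_{jn}|^2)\,dt=-\lambda_{jn}\,|u_{jn}(h)|^2\le\beta_{jn}\,|u_{jn}(h)|^2.
\]
By (\ref{Trace}), the series $\sum_{n\ge1}u_{jn}\varphi_{jn}$ converges in $\mH^1$ of the channel. The traces match at $t=h$ by construction, and the equation $B_Lu=f$ says that the normal derivatives match too. So the extension is a relaxed solution.

\end{document}
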